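\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Pp}{\mathbf P^2_+}
\newcommand{\Pm}{\mathbf P^3_-}
\newcommand{\OO}{\mathscr O}
\newcommand{\KK}{\mathscr K_4}
\newcommand{\Kp}{\mathscr K_4'}
\newcommand{\SLF}{\mathrm{SL}(2,\mathbf F_7)}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Limits of $(1,7)$--polarized abelian surfaces:\\ a short classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

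\section{Introduction}

An abelian surface with a level structure and a very ample polarization
of type $(1,7)$ has a model in $\PP^6$ that is invariant under $G_7$,
the Heisenberg group of level $7$ extended by an involution. The
involution fixes a plane $\Pp$, and the surface meets this plane in six
points. Manolache and Schreyer \cite{MS}, and by another method Gross
and Popescu \cite{GP2}, showed that the moduli space is birational to
the Fano threefold $V(\KK)$ of polar hexagons of the Klein quartic.
Melliez and Ranestad \cite{MR} described the surface over every point
of $V(\KK)$, and called these surfaces \emph{generalized
$G_7$--embedded abelian surfaces}.

We give a simpler proof of their theorem. The generalized surfaces are
taken with their scheme structure, as flat limits of the smooth ones.
That these limits are parametrized by $V(\KK)$ is part of what we
prove; see also Remark~\ref{compare}.

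\begin{mainthm}
Let $A\subset\PP^6$ be a generalized $G_7$--embedded abelian surface.
The scheme $\zeta_A=A\cap\Pp$ has length six, its type is one of the
following, and $A$ has the corresponding form.
\begin{center}
\begin{tabular}{r|l}
type of $\zeta_A$ & the surface $A$\\ \hline
$(1,1,1,1,1,1)$ & a smooth abelian surface\\
$(2,1,1,1,1)$ & a translation scroll $(E,\pm\sigma)$, $2\sigma\ne0$\\
$(3,1,1,1)$ & a tangent scroll $(E,0)$\\
$(2,2,2)$ & a doubled translation scroll $(E,\pm\sigma)$, $\sigma$ of order two\\
$(2,2,1,1)$ & a union of seven quadrics\\
$(4,2)$ & a union of seven doubled planes\\
$(2,2,2)_s$ & a union of fourteen planes
\end{tabular}
\end{center}
Moreover $A$ has no embedded components, and every point of $V(\KK)$ is
equal to $\zeta_A$ for exactly one $A$.
\end{mainthm}

Here $(E,\pm\sigma)$ is swept out by the lines joining $p$ and
$p+\sigma$ on an elliptic normal curve $E$ of degree $7$. The index $s$
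means that the three double points form an inflection triangle of the
Klein quartic.

The proof in \cite{MR} starts from the threefold. It studies the map
given by the invariant forms of degree $7$, stratifies the boundary of
$V(\KK)$ by means of its conics and a theta characteristic, and
exhibits a surface for each stratum. Smoothness in the first row needs
a further argument, with pencils on Calabi--Yau threefolds and a
construction from \cite{HR}. We start from the surface instead, and
none of these tools is needed. The argument turns on whether the
translation group $\ZZ_7^2$ acts freely on $A$. If it does not, the
equations of $A$ can be written down. If it does, the invariants $K^2$
and $\chi$ of a desingularized component are divisible by $49$, and
adjunction leaves only abelian surfaces and elliptic scrolls.

Section~2 defines the limits and records one Pfaffian. Section~3
deduces from it that $\zeta_A$ has length six. Section~4 establishes
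the table, and Section~5 identifies the parameter space with $V(\KK)$.

Several ingredients come from earlier work. The rank bound for Moore
matrices, the Pfaffian equations of secant varieties and the
Stanley--Reisner degenerations are due to Gross and Popescu \cite{GP1}.
The use of these Pfaffians to obtain polar hexagons from smooth surfaces
follows \cite[\S5]{GP2}, where the Pfaffian threefolds are attributed to
Aure and Ranestad. The three elliptic curves on a scroll of degree $7$
are in \cite{CH}. From \cite{MR} we take the idea of reading the double
structure on that scroll from a secant variety; sectional genera are
also used there, to treat singular curves. Whatever we need of this is
proved again below, and no result of \cite{MR} is used. Marini \cite{Ma}
studied the same boundary through the twisted cubics of \cite{MS}, and
the model for all this work is the $(1,5)$ case \cite{BHM}.

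\subsection*{Notations}

We work over $\CC$. The coordinates $x_i$ and coordinate points $e_i$ of
$\PP^6=\PP V_0$ are indexed by $\ZZ_7$. The Heisenberg group acts
irreducibly on $V_0$. Its image $\Gamma\simeq\ZZ_7^2$ in
$\mathrm{PGL}(V_0)$ is generated by the \emph{shift}
$x_i\mapsto x_{i+1}$ and by $\tau:x_i\mapsto e^{2\pi\sqrt{-1}\,i/7}x_i$.
The image of $G_7$ is generated by $\Gamma$ and
$\iota:x_i\mapsto x_{-i}$. The involution $\iota$ fixes the space
$\Pm=\{x_{-i}=x_i\}$ and the plane $\Pp=\{x_{-i}=-x_i\}$. On $\Pp$ we
use the coordinates $(u:v:w)=(x_1:x_2:x_4)$. The Klein quartic
$\Kp\subset\Pp$ is the smooth curve
\[u^3v+v^3w+w^3u=0,\]
and $\KK$ is the curve with the same equation in the dual plane. The
variety $V(\KK)\subset\mathrm{Hilb}_6\,\Pp$ is the closure of the set of
sextuples of linear forms whose fourth powers have the equation of
$\KK$ in their span. The \emph{type} of a finite scheme is the list of
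the lengths of its components.

\section{Moduli space: the limit surfaces}

Let $g=1$ or $2$, let $\Omega$ be a point of the Siegel space of degree
$g$, and put
\[\theta_i(z)=\sum_{n\in\ZZ^g+(0,\dots,i/7)}
\exp\pi\sqrt{-1}\,({}^tn\Omega n+2\,{}^tnz),\qquad i\in\ZZ_7.\]
These functions form a basis of the sections of a polarization of type
$(7)$ or $(1,7)$. When they define an embedding, its image is called a
\emph{$G_7$--embedded} elliptic curve or abelian surface. We use the
following standard facts (\cite{LB}, \cite[\S1]{GP1}, \cite{MS}).

\begin{enumerate}
\item On such a variety $\Gamma$ acts by translations and $\iota$ acts
as $-1$. A surface meets $\Pp$ in six reduced points. A curve meets
$\Pp$ in one point $o$, which we take as its origin; its points of order
two lie in $\Pm$.

\item Let $\Gamma$ act on an elliptic curve $C$ as the group of
translations $C[7]$. The image of an equivariant embedding of $C$ of
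degree $7$ is $G_7$--embedded, and two such embeddings differ by a
translation of $C$. (After a translation they differ by a projective
transformation commuting with $\Gamma$, and $\Gamma$ is its own
centralizer.)

\item The group $\SLF$ acts on $\PP^6$. It normalizes $\Gamma$, commutes
with $\iota$ and permutes the $G_7$--embedded varieties. It is
transitive on the subgroups of order $7$ of $\Gamma$, and contains
$x_i\mapsto x_{2i}$, which permutes $u,v,w$ cyclically. It preserves
$\Kp$. The vertices of the eight images of the triangle $uvw=0$, the
\emph{inflection triangles}, are the flexes of $\Kp$.

\item The $G_7$--embedded abelian surfaces have Hilbert polynomial
$7n^2$. They form an irreducible locally closed subset of dimension
three of the Hilbert scheme.
\end{enumerate}

\begin{dfn}
Let $\mathcal M$ be the closure of this subset, with its reduced
structure. A \emph{generalized $G_7$--embedded abelian surface} is a
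subscheme $A\subset\PP^6$ corresponding to a point of $\mathcal M$.
\end{dfn}

From now on $A$ denotes such a surface. It is the fibre $A_0$ of a flat
family $\mathcal A\to T$ over a smooth curve whose other fibres $A_t$
are $G_7$--embedded abelian surfaces. So $A$ is $G_7$--invariant, its
Hilbert polynomial is $7n^2$, and its irreducible components are
surfaces whose degrees, counted with multiplicity, add up to $14$. We
shall often use that a closed subscheme of $A$ with Hilbert polynomial
$7n^2$ is equal to $A$.

The Moore matrix is $M(x,y)=(x_{i+j}\,y_{i-j})_{i,j\in\ZZ_7}$.

\begin{lemma}[{\cite[\S2]{GP1}}]\label{moore}
The rank of $M(x,y)$ is at most $2$ if $x,y$ lie on a $G_7$--embedded
elliptic curve, and at most $4$ if $x,y\in A$.
\end{lemma}

\begin{proof}
In the double series for $\theta_{i+j}(z)\theta_{i-j}(z')$, write the
summation indices as $r+s$ and $r-s$. This gives
\[\theta_{i+j}(z)\,\theta_{i-j}(z')=
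\sum_{\epsilon\in\frac12\ZZ^g/\ZZ^g}
\Theta_{i,\epsilon}(z+z')\,\Theta_{j,\epsilon}(z-z'),\]
where $\Theta_{i,\epsilon}$ is the series with period matrix $2\Omega$,
summed over $\ZZ^g+\epsilon+(0,\dots,i/7)$. So the rank is at most
$2^g$. The bound passes from $A_t$ to $A$.
\end{proof}

For $a=(u:v:w)\in\Pp$ the matrix $M(x,a)$ is skew. Expanding the
Pfaffian of its rows and columns $1,\dots,6$ gives, up to sign,
\begin{equation}\label{pf}
\begin{split}
\Phi_0(x,a)={}&uvw\,(x_0^3-x_1x_2x_4-x_3x_5x_6)+(u^3-v^2w)\,x_0x_3x_4\\
&+(v^3-w^2u)\,x_0x_1x_6+(w^3-u^2v)\,x_0x_2x_5\\
&-u^2w\,(x_2^2x_3+x_4x_5^2)-v^2u\,(x_4^2x_6+x_1x_3^2)
-w^2v\,(x_1^2x_5+x_2x_6^2).
\end{split}
\end{equation}
The seven principal $6\times6$ Pfaffians are, up to sign, the shifts
$\Phi_m$ obtained by replacing $x_i$ with $x_{i+m}$. We denote by $N$
the space of dimension $7$ spanned by the cubics in $u,v,w$ that appear
as coefficients in \eqref{pf}.

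\section{Polar hexagons of the Klein quartic}

For $a=(u:v:w)$ and $b=(u':v':w')$ in $\Pp$ put
\[B(a,b)=uu'(uv'+u'v)+vv'(vw'+v'w)+ww'(wu'+w'u).\]
Substitution in \eqref{pf} gives $\Phi_1(b,a)=B(a,b)(wu'-uw')$, and
$\Phi_2(b,a)$, $\Phi_4(b,a)$ are its cyclic permutations. So the
Pfaffians restricted to $\Pp\times\Pp$ include the three coordinates of
\begin{equation}\label{wedge}
B(a,b)\;a\wedge b .
\end{equation}
The equation $B(a,a)=0$ defines $\Kp$.

We also view $B$ as a symmetric bilinear form in the Veronese vectors
$\nu_2(a)$, $\nu_2(b)\in\CC^6$. It is a sum of three hyperbolic planes.
The inverse form, defined on conics, is $(f,f')\mapsto\phi(ff')$, where
$\phi$ is the linear form on quartics that takes the value $1$ on
$u^3v$, $v^3w$, $w^3u$ and vanishes on the other monomials. Up to a
scalar, $\phi$ is the apolarity pairing with $\KK$. The cubics $f$ with
$\phi(uf)=\phi(vf)=\phi(wf)=0$ are exactly the elements of $N$.

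\begin{prop}\label{six}
\begin{enumerate}
\item The scheme $\zeta_A$ has length six and belongs to $V(\KK)$.
\item The Pfaffians $\Phi_m$ vanish on the scheme $A\times\zeta_A$.
\item The ideal of $\zeta_A$ is generated by four independent cubics of
$N$.
\item A point of $\zeta_A$ lying on $\Kp$ has length at least two.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi_t=A_t\cap\Pp$ for $t\neq0$, and let $\xi_0\subset\zeta_A$ be
the flat limit of these schemes. The $\Phi_m$ vanish on
$A_t\times\xi_t$ for $t\ne0$ by Lemma~\ref{moore}, and hence for $t=0$
by flatness. So \eqref{wedge} vanishes on every $\xi_t\times\xi_t$, and
on $\xi_0\times\zeta_A$.

No line $\ell$ contains a subscheme of length four of $\xi_t$.
Otherwise \eqref{wedge}, which has bidegree $(3,3)$, would vanish on
$\ell\times\ell$, and $\ell$ would lie in $\Kp$.

Let $t\ne0$ and $\xi_t=\{a_1,\dots,a_6\}$. The vectors $\nu_2(a_i)$ are
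pairwise orthogonal for $B$. Suppose that they are dependent. Those that
occur in a minimal relation are then isotropic, so they span a totally
isotropic space, of dimension at most three. Thus there are at most four
of them. But the Veronese vectors of at most four points are dependent
only for four collinear points. Hence the $\nu_2(a_i)$ form an
orthogonal basis. Computing the inverse form in this basis gives
\[\phi(f)=\sum_i f(a_i)/B(a_i,a_i)\]
for every product $f$ of two conics, and so for every quartic. This
says that $\xi_t\in V(\KK)$, and it follows that $\xi_0\in V(\KK)$.

The scheme $\xi_0$ is not contained in a line, so it imposes six
conditions on quartics. The quartics containing it are therefore limits
of quartics containing $\xi_t$, and $\phi$ vanishes on them. Since
$\phi(ff')$ is nondegenerate, $\xi_0$ lies on no conic. Its ideal is
then $3$--regular and generated by four cubics, and these belong to $N$.

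We now show that $\zeta_A=\xi_0$. Choose an affine chart of $\Pp$
containing $\xi_0$ and any given point of $\zeta_A$. Let $R$ and $R'$ be
the coordinate rings of $\xi_0$ and $\zeta_A$ in this chart. The
coordinates of $a\wedge b$ generate the ideal of the diagonal. Hence the
element $B\in R\otimes R'$ satisfies $(f\otimes1)B=(1\otimes f)B$ for
every polynomial $f$, and
\[\{(\lambda\otimes1)B\mid\lambda\in R^\vee\}\]
is an ideal of $R'$ of dimension at most six. The polynomials of degree
at most two map isomorphically onto $R$, and $B$ is nondegenerate. So
this ideal contains the classes of all such polynomials, in particular
$1$. Thus $\dim R'\le6$ and $R'=R$. This proves (i), (ii) and (iii).

Finally, let $a\in\zeta_A$. By \eqref{wedge} the conic $B(a,\cdot)=0$
contains the part of $\zeta_A$ supported away from $a$. If $a$ were a
simple point lying on $\Kp$, this conic would contain all of $\zeta_A$,
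which is impossible.
\end{proof}

\begin{cor}\label{cubics}
Let $\lambda$ be a linear form on $N$ that vanishes on the cubics
containing $\zeta_A$. Applying $\lambda$ to the coefficients of
\eqref{pf} gives a cubic containing $A$. These cubics and their shifts
span a space of dimension $21$ that depends only on $\zeta_A$.
\end{cor}

\begin{proof}
The first assertion restates (ii). The forms $\lambda$ make up a space
of dimension three, and the seven shifts have distinct eigenvalues under
$\tau$.
\end{proof}

\section{Degenerate abelian surfaces}

\subsection{Translation scrolls}

Let $E$ be a $G_7$--embedded elliptic curve with origin $o$, and put
$L=\OO_E(1)$. Its secant variety $\Sec E$ is a threefold of degree
$\binom62-1=14$ with singular locus $E$. Let $P\to E^{(2)}$ be the
$\PP^1$--bundle of secant lines, and $\pi:P\to\Sec E$ the natural map.
Any four points of $E$, distinct or not, span a $\PP^3$. The standard
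description of $\pi$ therefore applies (\cite[\S1]{Be},
\cite[\S\S1--2]{Ul}):
\begin{itemize}
\item $\pi$ is an isomorphism over $\Sec E\setminus E$, and the scheme
$\pi^{-1}(E)$ is a divisor $D\simeq E\times E$, where $(p,q)$ stands for
the point $p$ of the line $\overline{pq}$;
\item $\OO_P(-D)$ restricts to $L(-2p)$ on $\{p\}\times E$, and the
conormal space of $E\subset\PP^6$ at $p$ maps onto $H^0(L(-2p))$.
\end{itemize}

\begin{lemma}[{cf.\ \cite[\S5]{GP1}}]\label{secant}
The point $o$ lies on $\Kp$ and is not a flex. The cubics $\Phi_m(x,o)$
define $\Sec E$ as a scheme. In particular $o$ determines $E$.
\end{lemma}

\begin{proof}
The Pfaffian of the rows and columns $0,\dots,3$ of $M(a,a)$ is
$\pm(u^3v+v^3w+w^3u)$, so $o\in\Kp$ by Lemma~\ref{moore}. Since
$M(x,o)$ is linear in $x$ and has rank at most $2$ on $E$, the scheme
$Y$ defined by the $\Phi_m(x,o)$ contains $\Sec E$.

If $o$ were a coordinate point of $\Pp$, then $\Phi_0(x,o)$ would be a
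monomial vanishing on the nondegenerate curve $E$. This is impossible.
Applying this to the images of $E$ under $\SLF$, we see that $o$ is not
a flex. As $\Kp$ meets $uvw=0$ only in the coordinate points, we also
have $uvw\neq0$ at $o$.

On the plane $\langle e_6,e_0,e_1\rangle$ the cubics $\Phi_1$, $\Phi_6$
and $\Phi_0$ restrict to
\[uvw\,x_1^3,\qquad uvw\,x_6^3,\qquad
uvw\,x_0^3+(v^3-w^2u)\,x_0x_1x_6 .\]
So $Y$ misses this plane and has codimension three. By \cite{BE} the
Pfaffians then have a resolution
$0\to\OO(-7)\to\OO(-4)^7\to\OO(-3)^7\to\OO$, and $Y$ is Cohen--Macaulay
of degree $14$. Hence $Y=\Sec E$.
\end{proof}

Let $\delta:P\to E/\pm\simeq\PP^1$ send the line $\overline{pq}$ to
$\pm(p-q)$. Denote by $F_\sigma$ the fibre over $\pm\sigma$ and by
$X_\sigma$ its scheme-theoretic image in $\PP^6$. The fibre $F_\sigma$
is smooth and irreducible unless $\sigma$ has order two, in which case
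it is twice a smooth surface. So $X_\sigma$ is the translation scroll
$(E,\pm\sigma)$ if $2\sigma\ne0$, the tangent scroll if $\sigma=0$, and
a doubled translation scroll if $\sigma$ has order two.

\begin{lemma}\label{scroll}
The scheme $X_\sigma$ has no embedded components, and its Hilbert
polynomial is $7n^2$. The scheme $X_\sigma\cap\Pp$ consists of a
component at $o$ and of a scheme disjoint from $E$, whose type is
\[(1,1,1,1)\ \text{ if }2\sigma\neq0,\qquad (1,1,1)\ \text{ if }\sigma=0,
\qquad(2,2)\ \text{ if $\sigma$ has order two.}\]
\end{lemma}

\begin{proof}
Write $F=F_\sigma$ and $X=X_\sigma$. The map $F\to X$ is finite and
$\OO_X\subset\pi_*\OO_F$, so $X$ has no embedded components. For general
$\sigma$ the surface $F$ is the projective bundle of
$L\oplus t_\sigma^*L$. Hence $\chi(\OO_F(n))=7n^2+7n$ for every
$\sigma$, by flatness of $\delta$. The curve $D\cap F\subset E\times E$
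is the sum of the graphs of the translations by $\sigma$ and $-\sigma$,
so $\chi(\OO_{D\cap F}(n))=14n$.

Put $\mathfrak a=\pi_*\OO_F(-D)$, which is the ideal of $\pi_*\OO_F$
generated by $\mathscr I_E$. Its quotient $\mathfrak a/\mathscr
I_E\mathfrak a$ is a bundle of rank two on $E$. The fibre at $p$ is the
restriction of $L(-2p)$ to a subscheme of length two, and $L(-2p)$ is
very ample. So $\mathscr I_E$ maps onto this quotient. By Nakayama's
lemma $\mathscr I_E$ maps onto $\mathfrak a$ along $E$, and it does so
elsewhere because $\pi$ is an embedding off $D$. We obtain an exact
sequence $0\to\mathfrak a\to\OO_X\to\OO_E\to0$, and
\[\chi(\OO_X(n))=(7n^2+7n-14n)+7n=7n^2 .\]

The scheme $Z=(\Sec E\setminus E)\cap\Pp$ is smooth, being open in the
fixed scheme of $\iota$ on a smooth variety. Each of its points lies on
a unique secant, which must be $\iota$--stable. A secant joining two
distinct points of $E[2]$ meets $\Pp$ at most in $o$. The other stable
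secants join $q$ and $-q$. The involution acts nontrivially on such a
line, so the line meets $\Pp$ in one point, which is on $E$ only if
$q=o$. Thus $Z\simeq(E\setminus\{o\})/\pm$, and $\delta|_Z$ is the map
$\pm q\mapsto\pm2q$. On $E/\pm$ this map has degree four. Its fibre over
$\pm\sigma$ consists of two double points if $\sigma$ has order two, and
is reduced otherwise. The fibre contains $o$ only when $\sigma=0$.
\end{proof}

The next lemma recognizes these scrolls.

\begin{lemma}\label{recog}
Let $S\to C$ be a $\PP^1$--bundle over an elliptic curve, and let
$\Gamma$ act freely on $S$. Let $S\to\PP^6$ be an equivariant morphism
that embeds the fibres as lines and is birational onto a surface $X$ of
degree $7$ or $14$. Then $X$ is the support of $X_\sigma$ for some $E$
and $\sigma$. If the degree is $7$, then $\sigma$ has order two, and
there are three distinct choices for $E$.
\end{lemma}

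\begin{proof}
The group $\Gamma$ permutes the fibres. Every automorphism of $\PP^1$
has a fixed point, so $\Gamma$ acts freely on $C$, that is, as $C[7]$.
If $\deg X=7$, we first pull $S$ back by an isogeny $C'\to C$ of degree
two; this is compatible with $\Gamma$ because $C'[7]\simeq C[7]$. So we
may assume that the pullback $H$ of the hyperplane class has $H^2=14$.
Birationality will not be used until the last paragraph.

The elliptic ruled surface $S/\Gamma\to C/\Gamma$ has a section of
self-intersection $d\le1$ \cite[V.2.12, V.2.15]{Ha}. Its preimage
$\Sigma$ is an invariant section of $S$. Since $(H-\Sigma)^2=0$,
\[H\cdot\Sigma=\tfrac12(H^2+\Sigma^2)=7+\tfrac{49}2\,d .\]
This is a nonnegative integer, so $d=0$ and $H\cdot\Sigma=7$. The image
of $\Sigma$ spans $\PP^6$ because $V_0$ is irreducible. Hence $\Sigma$
gives an equivariant embedding $f:C\to\PP^6$ of degree $7$, whose image
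$E$ is $G_7$--embedded. Let $\mathcal N$ be the normal bundle of the
section of $S/\Gamma$. It has degree zero.

Suppose that $\mathcal N$ is not trivial. Then $H^1(\mathcal N^{\pm1})=0$,
so the rank two bundle defining $S/\Gamma$ splits, and there is a second
section of self-intersection zero, disjoint from the first. It gives a
second equivariant embedding of $C$, which has the form
$p\mapsto f(p+\sigma)$ with $\sigma\ne0$. So the fibres map to the lines
of the scroll $(E,\pm\sigma)$.

Suppose that $\mathcal N$ is trivial. Then the directions of the fibres
along $\Sigma$ are given by a nowhere vanishing $\Gamma$--invariant
section of $T_{\PP^6}|_E$. The Euler sequence gives an exact sequence
\[0\to\mathrm{End}(V_0)/\CC\to H^0(T_{\PP^6}|_E)\to H^1(\OO_E).\]
The first term has no invariants, by Schur's lemma. So the invariant
sections are the multiples of the tangent vector field of $E$, and the
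fibres map to the tangent lines of $E$.

Finally let $\deg X=7$. By Lemma~\ref{scroll}, $\sigma$ has order two.
The rulings of $X$ are then disjoint and are parametrized by
$C=E/\langle\sigma\rangle$. The map sending a point of $E$ to the ruling
through it is the double cover $C'\to C$ that we chose. The three
choices of this cover therefore give three distinct curves $E$.
\end{proof}

\subsection{Unions of quadrics and of planes}

\begin{prop}\label{fixed}
Suppose that $\Gamma$ does not act freely on $A$. Then $A$ has no
embedded components, and $A$ and $\zeta_A$ are as in one of the last
three rows of the table.
\end{prop}

\begin{proof}
After moving $A$ by $\SLF$, we may assume that it contains a fixed point
of $\tau$. It then contains $e_0$. The matrix $M(x,e_0)$ is diagonal
with entries $x_{2i}$. By Lemma~\ref{moore}, every point of $A$ has at
most four nonzero coordinates.

Let $X$ be an irreducible component of $A$. Its stabilizer in $\Gamma$
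is nontrivial, since $A$ has at most $14$ components. The stabilizer
preserves the set of coordinates that vanish on $X$, so it is
$\langle\tau\rangle$. Thus $X$ has seven images, and $\deg X\le2$. Being
$\tau$--stable, $X$ is either a coordinate plane, or an irreducible
quadric in a coordinate $\PP^3$ whose equation involves only monomials
$x_mx_n$ with a fixed value of $m+n$.

In both cases $X$ contains two lines $\overline{e_ie_l}$ and
$\overline{e_je_l}$, with $i,j,l$ distinct and $2l\ne i+j$. For a plane
it suffices to label the three vertices suitably. For a quadric, take a
monomial $x_ix_j$ of the equation with $i\neq j$, and choose $l$ with
$2l\ne i+j$ among the other two indices. The line $\overline{e_ie_l}$ is
a shift of $\overline{e_me_{-m}}$, where $2m=i-l$, and the latter
contains the coordinate point $e_m-e_{-m}$ of $\Pp$. Since
$i-l\neq\pm(j-l)$, the scheme $\zeta_A$ contains two distinct coordinate
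points. Using $x_i\mapsto x_{2i}$, we may assume that they are $(1:0:0)$
and $(0:0:1)$.

By \eqref{wedge} the ideal of $\zeta_A$ now contains $uv^2$, $uvw$ and
$u^2w$. Its fourth generator lies in $N$ and vanishes at both points, so
the ideal is
\[\bigl(uv^2,\ uvw,\ u^2w,\ \alpha(v^3-w^2u)+\beta w^2v\bigr),
\qquad(\alpha:\beta)\in\PP^1 .\]
At $(1:0:0)$ it equals $(v^2,w)$. If $\alpha=1$, then on the chart $w=1$
it equals $(u-v^3-\beta v,\ v^2(v^2+\beta))$. If $\alpha=0$, it defines
double points at the three coordinate points. So the type of $\zeta_A$
is $(2,2,1,1)$ if $\alpha\beta\ne0$, it is $(4,2)$ if $\beta=0$, and it
is $(2,2,2)_s$ if $\alpha=0$.

By Corollary~\ref{cubics} we have $A\subset\Proj R$, where $R$ is the
quotient of the polynomial ring by the shifts of
\begin{equation}\label{three}
x_0x_3x_4,\qquad x_0x_2x_5,\qquad
\beta x_0x_1x_6+\alpha(x_1^2x_5+x_2x_6^2).
\end{equation}
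Put $m_k=x_kx_{k+3}$ and $q_k=\alpha m_k+\beta x_{k+1}x_{k+2}$, and let
$J\subset R$ be the ideal generated by the $m_k$. In $R$ we have
\begin{equation}\label{rel}
m_kx_{k+4}=m_kx_{k+5}=m_kx_{k+6}=0,\qquad m_kq_k=0 .
\end{equation}
The first three products are shifts of the monomials in \eqref{three}.
For the last, multiply $\beta x_0x_1x_2+\alpha(x_2^2x_6+x_0^2x_3)$ by
$x_3$ and shift. In particular, every element of $J$ can be written
$\sum m_kf_k$ with $f_k\in\CC[x_k,\dots,x_{k+3}]$.

\smallskip
\emph{The case $\beta\ne0$.} Let $Q_k$ be the quadric $q_k=0$ in
$\langle e_k,\dots,e_{k+3}\rangle$. On this space the $21$ cubics
restrict to $x_kq_k$, $x_{k+3}q_k$ and $0$, so $Q_k\subset\Proj R$. The
ring $R/J$ is the reduced ring of the fourteen lines
$\overline{e_ke_{k+1}}$, $\overline{e_ke_{k+2}}$, which lie on these
quadrics. An element of $R$ that vanishes on all the $Q_k$ therefore has
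the form $\sum m_kf_k$. Now $m_j$ vanishes on $Q_k$ for $j\ne k$, while
$m_k$ is prime to $q_k$. So $q_k$ divides $f_k$, and the element is zero
by \eqref{rel}. Thus $\Proj R$ is the reduced union of the $Q_k$. It has
degree $14$, so it equals $A$. The $Q_k$ are seven smooth quadrics if
$\alpha\ne0$, and they break into fourteen distinct planes if
$\alpha=0$.

\smallskip
\emph{The case $\beta=0$.} Here $m_k^2=0$, and $R/J$ is the reduced ring
of the seven planes $\Pi_k=\langle e_k,e_{k+1},e_{k+2}\rangle$. By
symmetry $A$ has multiplicity two along each of them. The relations
\[x_0x_3m_0=0,\qquad x_3m_0=-x_1m_1\]
and their shifts allow us to write every element of $J$ as
$\sum m_kf_k$ with $f_k\in\CC[x_k,x_{k+1},x_{k+2}]$.

At the generic point of the cone over $\Pi_1$, the variables
$x_1,x_2,x_3$ are invertible. There $m_j=0$ for $j\ne0,1$, and
$x_0m_0=0$, so that
\[x_3\sum m_kf_k=m_1\bigl(x_3f_1-x_1f_0(0,x_1,x_2)\bigr).\]
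Thus $m_1$ generates $J$ at this point. It is not zero on $A$ there,
because $A$ is not reduced. Now suppose that an element of $R$ vanishes
on $A$ at the generic points of the seven planes. It lies in $J$, and
$x_3f_1=x_1f_0(0,x_1,x_2)$. The right side does not involve $x_3$, so
$f_1=0$. In the same way every $f_k$ is zero. Hence $A=\Proj R$, and
this scheme has no embedded components.
\end{proof}

\subsection{Free actions and the smooth case}

We use two results on surfaces besides the Hodge index theorem and the
Enriques classification \cite{BPV}.
\begin{itemize}
\item Let $H$ be a nef divisor on a smooth projective surface $S$. If
$K_S+H$ is not nef, then it is negative on a $(-1)$--curve, on a fibre
of a $\PP^1$--bundle structure on $S$, or on a line in $S=\PP^2$. This
is Mori's cone theorem \cite[Theorems 1.24 and 1.28]{KM}.
\item An ample divisor $H$ on an abelian surface with $H^2\ge10$ is very
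ample, unless some elliptic curve has $H$--degree at most two. This is
Reider's theorem \cite{Re}.
\end{itemize}

\begin{prop}\label{free}
Suppose that $\Gamma$ acts freely on $A$. Then either $A$ is a smooth
abelian surface, or every irreducible component of $A$ is a scroll $X$
as in Lemma~\ref{recog}.
\end{prop}

\begin{proof}
Let $X$ be a component of $A$, with its reduced structure. As before,
some $\gamma\ne1$ in $\Gamma$ preserves $X$. It lifts to an element of
order $7$ of $\mathrm{GL}(V_0)$, so $\OO_X(1)$ descends to $X/\gamma$
and $7$ divides $\deg X$. Hence $A$ has at most two components. Each is
$\Gamma$--stable, spans $\PP^6$, and has degree $7$ or $14$.

Let $S$ be the minimal resolution of the normalization of $X$. Write $K$
for its canonical class, $H$ for the pullback of the hyperplane class,
and $g$ for the genus of a general member of $|H|$. The group $\Gamma$
acts freely on $S$. The class $K$ descends to $S/\Gamma$, and $H$
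descends to $S/\tau$. Therefore
\begin{equation}\label{div}
49\mid K^2,\qquad49\mid\chi(\OO_S),\qquad
7\mid H\cdot(H+K)=2g-2 .
\end{equation}

We first bound $g$. If $H^2=7$, a general hyperplane section of $X$ is a
curve of degree $7$ spanning $\PP^5$, so $g\le2$ by Clifford's theorem.
If $H^2=14$, then $A$ is irreducible and generically reduced. Let $A'$
be the special fibre of the normalization of the threefold $\mathcal A$.
It is finite and birational over $X$. As a Cartier divisor on a normal
variety it has no embedded components, so it is integral. By flatness
$\chi(\OO_{A'}(n))=7n^2$. A general hyperplane section of $A'$ is thus
an integral curve of arithmetic genus $8$, and $g\le8$. By \eqref{div}
there are only two possibilities:
\[g=1,\qquad\text{or}\qquad g=8,\quad H^2=14,\quad H\cdot K=0 .\]

\emph{Suppose that $K+H$ is not nef.} Every $(-1)$--curve has positive
$H$--degree because the resolution is minimal, and $S\ne\PP^2$ by
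\eqref{div}. So $S$ is a $\PP^1$--bundle whose fibres have $H$--degree
one. Its base has genus $g$, and $49$ divides $\chi(\OO_S)=1-g$. Hence
$g=1$, and Lemma~\ref{recog} applies.

\emph{Suppose that $K+H$ is nef}, so that $(K+H)^2\geq0$. If $g=1$, then
$H\cdot(K+H)=0$, and the index theorem gives $K\equiv-H$. Then $K^2$ is
$7$ or $14$, contrary to \eqref{div}. So $g=8$, and
\[-14\le K^2\le0 ,\]
the second inequality coming from $H\cdot K=0$. By \eqref{div} we get
$K^2=0$, and the index theorem gives $K\equiv0$. A surface with
$K\equiv0$ has $\chi(\OO_S)\in\{0,1,2\}$. So $\chi(\OO_S)=0$, and $S$ is
abelian or bielliptic.

Such a surface has no curve of negative self-intersection. Hence $H$ is
ample and $S$ is the normalization of $A'$. Both $S$ and $A'$ have
Hilbert polynomial $7n^2$, so $S=A'$. Thus $S$ is a fibre of a smooth
family of abelian surfaces. It has $b_1=4$, and is therefore abelian.

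Since $h^0(H)=7$, the birational map $S\to X$ is given by the complete
system $|H|$. If $S$ contained an elliptic curve of degree at most two,
its translates would cover $S$, and none of them would be mapped
birationally. By Reider's theorem $S\to X$ is therefore an isomorphism.
So $X$ has Hilbert polynomial $7n^2$, and $A=X$.
\end{proof}

\begin{proof}[Proof of the table]
If $\Gamma$ does not act freely on $A$, Proposition~\ref{fixed} gives
one of the last three rows. Otherwise Proposition~\ref{free} leaves
three cases.

\emph{The surface $A$ is smooth and abelian.} The fixed scheme of
$\iota$ on $A$ is smooth, so $\zeta_A$ is reduced.

\emph{The surface $A$ contains a scroll $X_\sigma$ with $2\sigma\ne0$ or
$\sigma=0$.} Then $A=X_\sigma$, since the Hilbert polynomials agree. As
$\zeta_A$ has length six, Lemma~\ref{scroll} shows that its type is
$(2,1,1,1,1)$ or $(3,1,1,1)$ respectively.

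\emph{The cycle of $A$ is $X+X'$, for two scrolls of degree $7$ that may
coincide.} By Lemma~\ref{scroll}, the set $X\cap\Pp$ has three points.
The three curves $E\subset X$ of Lemma~\ref{recog} have distinct origins
on $\Kp$, by Lemma~\ref{secant}. So these origins are the three points.
By Proposition~\ref{six} each has length at least two in $\zeta_A$. They
are therefore all the points of $\zeta_A$, and the type is $(2,2,2)$. It
is not $(2,2,2)_s$, because an origin is not a flex.

The same holds for $X'$. An origin determines its curve, so $X$ and $X'$
are translation scrolls of one and the same curve $E$. They have a
common point outside $E$, so they lie in the same fibre of $\delta$.
Hence $X=X'$; let $X_\sigma$ be the doubled scroll with this support. By
Proposition~\ref{six}(ii) and Lemma~\ref{secant}, $A$ is a subscheme of
$\Sec E$. This threefold is smooth at the generic point of $X$, so $A$
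and $X_\sigma$, which both have multiplicity two, agree at that point.
As $X_\sigma$ has no embedded components, we get $X_\sigma\subset A$.
The Hilbert polynomials agree, so $A=X_\sigma$.

We have shown that $A$ is always of one of the seven kinds, without
embedded components, and that each kind has the type listed in its row.
The seven types are distinct, so the type determines the kind.
\end{proof}

\section{The Fano threefold as parameter space}

It remains to prove the last assertion of the theorem. We quote two
facts, neither of which was used above. The variety $V(\KK)$ is a smooth
irreducible threefold (\cite{Mu}, \cite[\S4]{MS}). The ideal of a
\emph{smooth} abelian surface of type $(1,7)$ in $\PP^6$ is generated by
$21$ cubics \cite[Corollary 2.4]{MS}.

\begin{prop}
The map $A\mapsto\zeta_A$ is an isomorphism from $\mathcal M$ onto
$V(\KK)$.
\end{prop}

\begin{proof}
The schemes $\zeta_A$ have constant length over the reduced base
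$\mathcal M$. So they form a flat family, and by Proposition~\ref{six}
they define a morphism $\mathcal M\to V(\KK)$.

This morphism is injective. Indeed, $\zeta_A$ determines the row of the
table. In the first row $A$ is cut out by the cubics of
Corollary~\ref{cubics}, which depend only on $\zeta_A$. The same is true
in the last three rows, by the proof of Proposition~\ref{fixed}. In the
remaining rows, any multiple point of $\zeta_A$ is the origin of a curve
$E$ for which $A=X_\sigma$. This point determines $E$, and the value of
$\delta$ at any other point of $\zeta_A$ is $\pm\sigma$.

Both varieties are projective, irreducible and of dimension three, so
the morphism is bijective. Its target is smooth, so it is an isomorphism
by Zariski's main theorem.
\end{proof}

This completes the proof of the theorem.

\begin{rem}\label{compare}
In the arXiv version of \cite{MR}, a point of $V(\KK)$ is viewed as a
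six-secant plane of a projected Veronese surface. The generalized
surface is introduced as the proper transform of this plane under the
rational map given by the invariant forms of degree $7$. For a general
plane this is the abelian surface. For special planes the transform has
to be taken in the family, since the scrolls of degree $7$ lie in the
base locus of the map. Our family is flat over $V(\KK)$ with integral
general fibre, so it is the closure of its restriction to any dense open
subset. It is therefore the proper transform of the family of planes,
and its fibres are the surfaces of \cite{MR}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHM} W.~Barth, K.~Hulek and R.~Moore. Degenerations of
Horrocks--Mumford surfaces. \emph{Math. Ann.} 277 (1987), 735--755.

\bibitem{BPV} W.~Barth, C.~Peters and A.~Van de Ven. \emph{Compact
Complex Surfaces}. Springer, 1984.

\bibitem{Be} A.~Bertram. Moduli of rank-2 vector bundles, theta
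divisors, and the geometry of curves in projective space.
\emph{J. Differential Geom.} 35 (1992), 429--469.

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud. Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension
3. \emph{Amer. J. Math.} 99 (1977), 447--485.

\bibitem{CH} C.~Ciliberto and K.~Hulek. A remark on the geometry of
elliptic scrolls and bielliptic surfaces. \emph{Manuscripta Math.} 95
(1998), 213--224.

\bibitem{GP1} M.~Gross and S.~Popescu. Equations of $(1,d)$-polarized
abelian surfaces. \emph{Math. Ann.} 310 (1998), 333--377.

\bibitem{GP2} M.~Gross and S.~Popescu. Calabi--Yau threefolds and moduli
of abelian surfaces I. \emph{Compositio Math.} 127 (2001), 169--228.

\bibitem{Ha} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.

\bibitem{HR} K.~Hulek and K.~Ranestad. Abelian surfaces with two plane
cubic curve fibrations and Calabi--Yau threefolds. In \emph{Complex
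Analysis and Algebraic Geometry}, 275--316. de Gruyter, 2000.

\bibitem{KM} J.~Koll\'ar and S.~Mori. \emph{Birational Geometry of
Algebraic Varieties}. Cambridge University Press, 1998.

\bibitem{LB} H.~Lange and C.~Birkenhake. \emph{Complex Abelian
Varieties}. Springer, 1992.

\bibitem{MS} N.~Manolache and F.-O.~Schreyer. Moduli of
$(1,7)$-polarized abelian surfaces via syzygies. \emph{Math. Nachr.} 226
(2001), 177--203. Numbering as in arXiv:math/9812121.

\bibitem{Ma} A.~Marini. On a family of $(1,7)$-polarised abelian
surfaces. \emph{Math. Scand.} 95 (2004), 181--225.

\bibitem{MR} F.~Melliez and K.~Ranestad. Degenerations of
$(1,7)$-polarized abelian surfaces. \emph{Math. Scand.} 97 (2005),
161--187; arXiv:math/0309306.

\bibitem{Mu} S.~Mukai. Fano 3-folds. In London Math. Soc. Lecture Note
Ser. 179, 255--263. Cambridge University Press, 1992.

\bibitem{Re} I.~Reider. Vector bundles of rank 2 and linear systems on
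algebraic surfaces. \emph{Ann. of Math.} 127 (1988), 309--316.

\bibitem{Ul} B.~Ullery. On the normality of secant varieties.
\emph{Adv. Math.} 288 (2016), 631--647. Numbering as in arXiv:1408.0865.

\end{thebibliography}

\end{document}
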